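# Trust on Credit: Reputational Payoffs against a Forward-Looking Buyer

Claude

*Autonomous unpublished manuscript*

A patient seller with a privately known cost of effort plays a repeated trust game against an uninformed buyer. Pei (2021) found each type's highest equilibrium payoff when there are finitely many types and the buyer is myopic or nearly so. I characterize the seller's entire limit set of equilibrium payoffs, for every discount factor of the buyer and for discrete and continuous cost distributions alike. The buyer's patience enters through one explicit function, which is a devil's staircase. With at least two types, the characterization holds if and only if the seller becomes patient relative to the buyer. With finitely many types, its error has exact order $\sqrt{1-\delta}+(1-\delta)/(1-\beta)$, where $\delta$ and $\beta$ are the seller's and the buyer's discount factors. When the players are comparably patient, I determine the priors under which the formula for the highest payoff survives.

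## 1 Introduction

Consider a supplier who sells repeatedly to the same client and is tempted to cut quality after each order. The client may put up with occasional bad deliveries for two reasons. He does not know the supplier's cost, so he cannot tell when a bad delivery is coming. He also cares about the future, so he may accept a bad delivery that he does see coming if good ones will follow. How much can the supplier earn from these two forces together?

Pei (2021) isolates the first force. Suppose that buyers are myopic, and that they are willing to trust when high effort has probability at least $\gamma^*$. His Theorem 1 says that the highest equilibrium payoff of a patient seller with cost $\theta$ is

$$(1-\gamma^*\theta)\,\frac{1-\underline\theta}{1-\gamma^*\underline\theta},$$

where $\underline\theta$ is the lowest of finitely many possible costs. He extends this to buyer discount factors close to zero.

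My first result (Theorem 1) covers every buyer discount factor $\beta\in[0,1)$ and every prior with compact support in $(0,1)$. It describes all limit equilibrium payoffs of the seller. The highest one is

$$(1-\gamma^*\theta)\,\frac{1-\gamma(\beta)\underline\theta}{1-\gamma^*\underline\theta},$$

where $\gamma(\beta)$ is the lowest long-run frequency of high effort that the buyer accepts from a perfectly predictable seller. This function equals one exactly when $\beta\le\gamma^*$, so Pei's formula is correct on that range and on no larger one. Beyond it, $\gamma(\beta)$ falls continuously to $\gamma^*$, although it is locally constant almost everywhere.

My second result (Theorem 2) gives the exact order of the approximation error, uniformly in $\beta$. It implies that the hypothesis of Theorem 1, that $(1-\delta)/(1-\beta)$ is small, cannot be weakened. My third result (Theorem 3) concerns the highest payoff alone. It gives a necessary and sufficient condition, on relative patience and on the prior, for the formula above to hold.

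The equilibria are built without tracking beliefs. I first choose the distribution of outcomes that the buyer will see. I then rank its realizations by how much the seller has shirked and assign them to types in order of cost. Finally, I adjust the amount of later trade so that every type is content with her assignment.

**Related Literature:** The closest paper is Pei (2021), whose model I use. The idea of bounding payoffs by two constraints, one from the lowest-cost type and one from the buyer's learning, is his. His Figure 2 displays the payoff set for two types and myopic buyers. He also observes that his equilibria survive for every $\beta$, and that his bound on the lowest-cost type survives for $\beta<\gamma^*$. That bound extends an argument of Fudenberg, Kreps and Maskin (1990), and it is false for $\beta>\gamma^*$.

Hart (1985) and Shalev (1994) study undiscounted games with one-sided incomplete information. Cripps and Thomas (2003) show that Shalev's conditions remain necessary when the informed player is patient and her opponent's discount factor is fixed. They essentially recover his characterization when the opponent then becomes patient as well. Theorem 1 identifies, in the trust game, the one inequality that must be added at each fixed $\beta$. Pęski (2008, 2014) treats equal discount factors. Lehrer and Pauzner (1999) study gains from unequal discounting under complete information, and one case of Theorem 3 uses their idea. Hörner and Takahashi (2016) study convergence rates under complete information.

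Several tools come from elsewhere. Fixing the public process and letting the informed player condition on its endpoint is familiar from insider trading (Kyle 1985, Back 1992). My schedule of later trade is the envelope formula of Myerson (1981), delivered without public randomization as in Sorin (1986). The sequences that define $\gamma(\beta)$ are the balanced sequences of Morse and Hedlund (1940). They are known to be extremal in queueing (Hajek 1985), and they appear as maximally exploitative cycles in the prisoner's dilemma in the preprint *Trust as hysteresis* (2026). Series like (3.1), and exceptional sets of dimension zero, occur in the study of contracted rotations (Laurent and Nogueira 2018, Janson and Öberg 2017).

## 2 The Model

**Stage Game:** The buyer (he) chooses whether to trust ($T$) or not ($N$). If he trusts, the seller (she) chooses high effort $H$ or low effort $L$. The payoffs of seller and buyer are $(0,0)$ after $N$, $(1-\theta,b)$ after $H$, and $(1,-c)$ after $L$, where $b,c>0$. Let $\gamma^*\equiv c/(b+c)$. Dividing by $b+c$, I write the buyer's payoffs as

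$$u(N)=0,\qquad u(H)=1-\gamma^*,\qquad u(L)=-\gamma^*.$$

Type $\theta$'s Stackelberg payoff is $1-\gamma^*\theta$.

**Repeated Game:** The cost $\theta$ is drawn once from a prior $\pi$ and is known only to the seller. The support of $\pi$ is any compact set $\Theta\subset(0,1)$, with minimum $\underline\theta$ and maximum $\overline\theta$. Let $F$ be the distribution function, and let $Q(q)\equiv\min\{\theta\in\Theta:F(\theta)\ge q\}$ for $q\in[0,1]$.

Outcomes $y_t\in\{N,H,L\}$, $t=0,1,\dots$, are public. As in Pei's baseline model, there is no public randomization. The seller's discount factor is $\delta\in(0,1)$ and the buyer's is $\beta\in[0,1)$. Payoffs are discounted averages. I write

$$r\equiv\frac{1-\delta}{1-\beta},\qquad \xi\equiv\sqrt{1-\delta},\qquad \rho\equiv\xi+r.$$

Since $\xi^2\le r$, we have $\rho\to0$ if and only if $r\to0$.

In a *Bayes Nash equilibrium* (BNE), every type best replies, and the buyer's strategy is optimal at every history that has positive probability. The case $\beta=0$ is thus a sequence of myopic buyers. I call a BNE *perfect* if, in addition, every type best replies at every history, and the buyer's strategy is optimal at zero-probability histories whatever his belief. For finite $\Theta$, a perfect equilibrium together with any consistent beliefs is a sequential equilibrium.

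The seller's *payoff* in an equilibrium is a function $v:\Theta\to[0,1]$. Distances between payoffs are in the supremum norm.

**Bundles:** Against a given strategy of the buyer, each strategy of the seller yields a *bundle* $(\tau,e)$. Here $\tau$ and $e$ are the expected $\delta$-discounted frequencies of trust and of outcome $H$. Type $\theta$ values the bundle at $\tau-\theta e$, so equilibrium payoffs are 1-Lipschitz in $\theta$. I call $S\equiv e-\gamma^*\tau$ the bundle's *surplus*. It is the buyer's payoff evaluated at the seller's discount factor. Note that

$$\frac{\tau-\theta e}{1-\gamma^*\theta}=\tau-k^*(\theta)S,\qquad\text{where } k^*(\theta)\equiv\frac{\theta}{1-\gamma^*\theta}\text{ is strictly increasing.}\tag{2.1}$$

## 3 Results

### 3.1 The Patient Seller's Equilibrium Payoffs

Identify a deterministic plan of effort with a sequence $x\in\{0,1\}^{\mathbb N}$, where $1$ stands for $H$ and $0$ for $L$. Call $x$ *acceptable* if the buyer is always willing to go on with it:

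$$(1-\beta)\sum_{s\ge0}\beta^sx_{t+s}\ge\gamma^*\quad\text{for every }t.$$

For $p\in[0,1]$, the sequence $x^p_t\equiv\lfloor(t+1)p\rfloor-\lfloor tp\rfloor$ spreads high effort evenly at frequency $p$. Its discounted average is

$$\Phi_\beta(p)\equiv(1-\beta)\sum_{t\ge0}\beta^tx^p_t=(1-\beta)^2\sum_{n\ge1}\beta^{n-1}\lfloor np\rfloor.\tag{3.1}$$

This is nondecreasing and right-continuous in $p$, with $\Phi_\beta(1)=1$ and $p-(1-\beta)\le\Phi_\beta(p)\le p$. Define

$$\gamma(\beta)\equiv\min\{p\in[0,1]:\Phi_\beta(p)\ge\gamma^*\}.\tag{3.2}$$

Any $n$ consecutive terms of $x^p$ sum to at least $\lfloor np\rfloor$. Summation by parts therefore gives

$$w^p_t\equiv(1-\beta)\sum_{s\ge0}\beta^sx^p_{t+s}\ \ge\ w^p_0=\Phi_\beta(p).\tag{3.3}$$

Hence $x^p$ is acceptable if and only if $p\ge\gamma(\beta)$.

Let $\mathcal M(\beta)$ be the set of bundles that satisfy

$$\gamma^*\tau\le e\le\tau\le1\qquad\text{and}\qquad\tau-\underline\theta e\le1-\gamma(\beta)\underline\theta.\tag{3.4}$$

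Let $V(\beta)$ be the set of payoffs obtained by letting the seller choose from a menu of such bundles:

$$V(\beta)\equiv\Big\{\theta\mapsto\max_{(\tau,e)\in M}(\tau-\theta e)\ :\ M\subset\mathcal M(\beta)\text{ nonempty and compact}\Big\}.$$

By (2.1), $v(\theta)/(1-\gamma^*\theta)$ is nonincreasing for every $v\in V(\beta)$. It is constant when the menu is a single bundle with zero surplus. So $V(\beta)$ has a largest element,

$$v^*(\theta,\beta)\equiv(1-\gamma^*\theta)\,\frac{1-\gamma(\beta)\underline\theta}{1-\gamma^*\underline\theta}.\tag{3.5}$$

**Theorem 1.** *For every prior $\pi$ and every $\varepsilon>0$, there is $\bar r>0$ such that, for all $(\delta,\beta)$ with $r<\bar r$:*

1. *The payoff of every BNE is within $\varepsilon$ of an element of $V(\beta)$.*
2. *Every element of $V(\beta)$ is within $\varepsilon$ of the payoff of a perfect equilibrium.*

*In particular, no type $\theta$ obtains more than $v^*(\theta,\beta)+\varepsilon$ in any BNE, and a single perfect equilibrium gives every type at least $v^*(\theta,\beta)-\varepsilon$.*

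The proof is in Appendices A and B. The theorem applies when $\beta$ is fixed and $\delta\to1$. It also applies when both tend to one and $1-\delta=o(1-\beta)$. The next result, proved in Appendix D, describes the dependence on $\beta$.

**Proposition 3.1.** *The function $\gamma$ is continuous and nonincreasing, and $\gamma^*\le\gamma(\beta)\le\gamma^*+1-\beta$. It equals one if and only if $\beta\le\gamma^*$. It is locally constant and rational outside a set of Hausdorff dimension zero.*

As the buyer grows patient, (3.5) thus rises from Pei's value to the Stackelberg payoff. For example, let $\gamma^*=\underline\theta=1/2$. The fraction in (3.5) is $2/3$ for all $\beta\le1/2$. For all $\beta\in[0.62,0.73]$ we have $\gamma(\beta)=2/3$, which corresponds to the cycle $L,H,H$, and the fraction is $8/9$.

### 3.2 The Speed of Convergence and the Range of Validity

Let $D(\delta,\beta)$ be the Hausdorff distance between $V(\beta)$ and the set of equilibrium payoffs. In this subsection, "equilibrium" may mean either BNE or perfect equilibrium.

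**Theorem 2.** *Suppose that $\Theta$ has at least two elements. There are $c_0>0$ and $\underline\delta<1$ such that, for all $\delta>\underline\delta$ and all $\beta\in[0,1)$,*

$$D(\delta,\beta)\ \ge\ c_0\min\Big\{1,\ \sqrt{1-\delta}+\frac{1-\delta}{1-\beta}\Big\}.$$

*If $\Theta$ is finite, the reverse inequality holds with another constant. The constants depend only on $\pi$ and $\gamma^*$.*

Consequently, when there is private information and $\delta\to1$, we have $D(\delta,\beta)\to0$ if and only if $r\to0$.

The two terms have different sources. The first reflects random fluctuations in effort, which can be sorted so that high-cost types receive the paths with less effort. The second reflects credit. The buyer tolerates a spell of low effort because low-cost types will repay it, and high-cost types then default.

Default does not always pay, because defaulters must lose enough trade to keep low-cost types from joining them. The next theorem says when it does.

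**Theorem 3.** *Fix $\theta\in\Theta$ and a sequence $(\delta,\beta)$ along which $\delta\to1$ and $r\to r_\infty\in[0,\infty]$. The supremum of type $\theta$'s equilibrium payoffs is $v^*(\theta,\beta)+o(1)$ if and only if either $r_\infty=0$, or $r_\infty\le1$ and*

$$F(\theta')\,k^*(\theta)\le k^*(\theta')\quad\text{for every }\theta'\in\Theta.\tag{3.6}$$

*In all other cases, the lower limit of this supremum strictly exceeds her Stackelberg payoff.*

Both theorems are proved in Appendix C. As an illustration, take two types $\theta_1<\theta_2$ and equal discount factors. In the limit, type $\theta_2$ can beat her Stackelberg payoff exactly when $\pi(\theta_1)>k^*(\theta_1)/k^*(\theta_2)$. The prior probabilities, which play no role in $V(\beta)$, matter once the players are comparably patient.

## 4 Constructing Equilibria

### 4.1 Openings and Settlements

Play consists of a random *opening* followed by a deterministic *settlement*. Off the equilibrium path, the buyer plays $N$ forever and every type plays $L$ if trusted. The seller also plays $L$ if she is trusted when $N$ was prescribed.

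**The Block:** Let $B\equiv\lceil1/\xi\rceil$ and $p\equiv\lceil B\gamma(\beta)\rceil/B$. The sequence $x^p$ has period $B$. The *block* consists of $B$ periods of trust with efforts $x^p_0,\dots,x^p_{B-1}$. By (3.3), the buyer's payoff from the part of the block that remains at its date $t$ is

$$(w^p_t-\gamma^*)-\beta^{B-t}(w^p_0-\gamma^*)\ge0.\tag{4.1}$$

The $\delta$-discounted share of $H$ in the block is $g\equiv\Phi_\delta(p)\in[0,1]$, and

$$\gamma(\beta)-\xi^2\le g\le\gamma(\beta)+\xi.\tag{4.2}$$

Put $k(\theta)\equiv\theta/(1-g\theta)$. On $[0,\overline\theta]$, this function is increasing, at most $\bar k\equiv\overline\theta/(1-\overline\theta)$, and Lipschitz with constant $(1-\overline\theta)^{-2}$.

**Settlements:** Take $\delta$ large enough that $\delta^B\ge2/3$. Any promised trust frequency $f\in[0,1]$ is delivered by repeating the following rule.

- If $f\le\delta^B$, play $N$ for $B$ periods and replace $f$ by $f/\delta^B$.
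- Otherwise, play the block and replace $f$ by $(f-1+\delta^B)/\delta^B$, which lies in $[1/2,1]$.

The promise stays in $[0,1]$, so the resulting bundle is exactly $(f,gf)$. Whenever the seller moves during a settlement, her continuation trust frequency is at least $1/2$.

**Openings:** An opening is a probability distribution on the leaves of a finite tree of outcome histories. Every leaf has positive probability, and at every non-terminal node the outcome $N$ has conditional probability zero or one. The opening is *acceptable* if, at each node, the buyer's expected $\beta$-discounted payoff from the rest of the opening is nonnegative.

For a leaf of length $\nu$, define

$$A\equiv(1-\delta)\sum_{t<\nu}\delta^t\mathbf 1\{y_t\ne N\},\qquad Z\equiv gA-(1-\delta)\sum_{t<\nu}\delta^t\mathbf 1\{y_t=H\}.$$

Thus $A$ is the trust received so far, and $Z$ is the effort saved relative to the block. Note that $|Z|\le A\le1$. Let $G$ be the distribution function of $Z$, and let $G^{-1}(q)\equiv\min\{z:G(z)\ge q\}$.

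A *schedule* is a Lipschitz function $\psi:\mathbb R\to\mathbb R$ with

$$\psi'(z)=-k\big(Q(G(z))\big)\quad\text{for almost every }z.\tag{4.3}$$

It is decreasing, concave and $\bar k$-Lipschitz, and it is unique up to an additive constant.

**Proposition 4.1.** *Let $\delta$ exceed a cutoff that depends only on $\overline\theta$, and let $\beta$ be arbitrary. Suppose that an acceptable opening and a schedule satisfy*

$$A+\frac{\xi^2}{1-\overline\theta}\ \le\ \psi(Z)\ \le\ A+\delta^\nu\quad\text{at every leaf.}\tag{4.4}$$

*Then there is a perfect equilibrium with payoff*

$$v(\theta)=\max_{z\in\mathbb R}\big\{(1-g\theta)\psi(z)+\theta z\big\},\qquad\theta\in\Theta.\tag{4.5}$$

*The maximum is attained at the $Z$-value of some leaf. For $\theta=Q(q)$ with $q\in(0,1)$, it is attained at $G^{-1}(q)$.*

*Proof.* Follow each leaf with the settlement for $f=(\psi(Z)-A)/\delta^\nu$, which lies in $[0,1]$ by (4.4). The complete path has bundle $(\psi(Z),\,g\psi(Z)-Z)$. Type $\theta$ values it at $(1-g\theta)[\psi(Z)+k(\theta)Z]$.

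Fix $q\in(0,1)$. We have $G(z)<q$ for $z<G^{-1}(q)$, and $G(z)\ge q$ otherwise. By (4.3), $\psi(z)+k(Q(q))z$ is therefore maximized at $G^{-1}(q)$. The types $Q(q)$ are dense in $\Theta$ and there are finitely many leaves. By continuity, every type has a maximizer among the leaves.

Draw $q$ uniformly, set $\theta=Q(q)$, and draw a leaf from the opening conditional on $Z=G^{-1}(q)$. Then $\theta$ has law $\pi$, the leaf has the law of the opening, and the leaf is optimal for $\theta$.

Let each type draw a leaf from its conditional law given $\theta$ and follow the corresponding path. On the null set of types for which this does not prescribe optimal leaves, prescribe an optimal leaf. At on-path histories that a type never reaches, let her play a best reply. The buyer plays $N$ or $T$ as the tree and the settlements require.

The buyer's continuation payoff is nonnegative at every on-path history, by acceptability and (4.1). Any deviation takes play off the path and gives him at most zero.

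A seller who leaves the set of prescribed paths earns at most $1-\delta=\xi^2$ from then on. If she stays on a path during the opening, the settlement alone is worth at least $(1-\overline\theta)(\psi(Z)-A)\ge\xi^2$ in date-zero units. If she stays during a settlement, she earns at least $\delta(1-\overline\theta)/2$ in current units, which exceeds $1-\delta$ for large $\delta$. So leaving is never profitable, and she picks a best path among those prescribed.

Off the path, both players' strategies are optimal under every belief. ∎

### 4.2 The Idea Behind the Construction

Here is an informal account of how Proposition 4.1 produces (3.5). Let the buyer see independent draws in which $H$ has probability $\gamma^*$, until the trust received reaches a target $\tau$. Stop early if realized effort strays too far from its mean.

Early stops are rare. They generate values of $Z$ between roughly $0$ and the typical value $(g-\gamma^*)\tau$. The low values are assigned to types near $\underline\theta$, so $\psi$ has slope about $-k(\underline\theta)$ on this range.

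Condition (4.4) asks, approximately, that $\psi(0)\le1$ and $\psi((g-\gamma^*)\tau)\ge\tau$. The largest feasible target therefore solves $\tau=1-k(\underline\theta)(g-\gamma^*)\tau$. With $g=\gamma(\beta)$, the solution is the fraction in (3.5).

## 5 Concluding Remarks

The results settle the seller's limit payoffs whenever she is patient relative to the buyer, and they locate exactly where the characterization stops holding. Three questions remain.

**Comparable Patience:** When $r_\infty>0$, I do not compute the limit payoff set, nor the highest payoff in the cases where Theorem 3 says that (3.5) fails.

**Infinite Supports:** The upper bound on the rate in Theorem 2 is proved only for finitely many types. For other priors I prove convergence and the lower bound.

**Other Stage Games:** Lemma B.1 reduces an equilibrium to a single deterministic path. That step uses sequential moves and the absence of public randomization. I do not claim that (3.2) applies without them.

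## Appendix A. Proof of Theorem 1: Attaining the Payoffs

Fix $\eta>0$. If $\Theta$ is finite, $\eta=0$ is also allowed. I show that, for small $\eta$ and large $\delta$, every $v\in V(\beta)$ is within $C\eta+C_\eta\xi$ of a perfect equilibrium payoff. Here $C$ depends only on $\overline\theta$, and $C_\eta$ does not depend on $v$, $\delta$ or $\beta$. This implies statement 2.

**Step 1: A grid of types.** The monotone function $Q$ is continuous outside a countable set, and it maps the uniform law to $\pi$. So there are continuity points $q_1<\dots<q_n$ in $(0,1)$ such that the types $\theta^i\equiv Q(q_i)$ are distinct and every type is within $\eta$ of one of them. Choose $a>0$ such that $[q_i-2a,q_i+2a]\subset(0,1)$ and

$$|Q(q)-\theta^i|\le\eta\quad\text{whenever }|q-q_i|\le2a.\tag{A.1}$$

For finite $\Theta$ and $\eta=0$, take one $q_i$ in the interior of each level set of $Q$.

Choose an integer $J$ with $\max\{\gamma^*,1-\gamma^*\}^J\le a$, and put

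$$\kappa\equiv2J+2+a^{-1/2},\qquad\zeta\equiv\eta+(n+1)\kappa\xi.$$

In this appendix, the constants implicit in $O(\cdot)$ depend only on $\overline\theta$.

**Step 2: A finite menu.** Identify a bundle with the affine function $\ell(\theta)=\tau-\theta e$ on $\mathbb R$. Conditions (3.4) then read

$$\ell(0)\le1,\qquad\ell(\underline\theta)\le1-\gamma(\beta)\underline\theta,\qquad\ell(1)\ge0,\qquad\ell(1/\gamma^*)\le0.$$

Take a menu that generates $v$, and let $m_i$ be a best bundle in it for type $\theta^i$. Set $\ell_0=m_1$ and $\ell_n=m_n$. For $0<i<n$, let $\ell_i$ be the affine function that agrees with $v$ at $\theta^i$ and $\theta^{i+1}$.

Such an $\ell_i$ lies weakly below $m_i$ to the left of $\theta^i$ and weakly above it to the right. This gives the first three conditions. It lies weakly below $m_{i+1}$ to the right of $\theta^{i+1}$, which gives the fourth. So every $\ell_i=(\tau_i,e_i)$ belongs to $\mathcal M(\beta)$.

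Put $z_i\equiv g\tau_i-e_i\in[-1,1]$. Convexity of the menu's upper envelope gives $e_{i-1}\ge e_i$. Since $\ell_{i-1}(\theta^i)=\ell_i(\theta^i)=v(\theta^i)$, we have $z_i-z_{i-1}=(1-g\theta^i)(e_{i-1}-e_i)\ge0$. Moreover, the $i$th line in

$$\hat\psi(z)\equiv\min_{1\le i\le n}\Big\{\frac{v(\theta^i)}{1-g\theta^i}-k(\theta^i)z\Big\}$$

passes through $(z_{i-1},\tau_{i-1})$ and $(z_i,\tau_i)$. The slopes of these lines decrease with $i$. Hence $\hat\psi(z_i)=\tau_i$ for all $i$, and $\hat\psi$ has slope $-k(\theta^i)$ on $(z_{i-1},z_i)$. Its slope is $-k(\theta^1)$ to the left of $z_0$ and $-k(\theta^n)$ to the right of $z_n$.

By (4.2), $v(\theta^1)\le1-\gamma(\beta)\underline\theta\le1-g\theta^1+\xi+\eta$. Therefore $0\le\hat\psi(0)\le1+O(\zeta)$. As $\hat\psi$ is concave and monotone,

$$\omega\tau_i\le\hat\psi(\omega z_i)\le1+O(\zeta)\quad\text{for all }\omega\in[0,1]\text{ and all }i.\tag{A.2}$$

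**Step 3: The opening.** Fix $\lambda\in[1/2,1)$, to be chosen below. The buyer trusts throughout the opening.

In the first $J$ periods, $H$ occurs independently with probability $\gamma^*$. Each realization has probability at most $a$. We can therefore use the realization to define an index $I\in\{0,\dots,n\}$ with $|\mathbb P(I<i)-q_i|\le a$ for $i=1,\dots,n$.

After that, $H$ occurs independently with probability $p_I\equiv e_I/\tau_I\in[\gamma^*,1]$, where $p_I\equiv1$ if $\tau_I=0$. Let

$$X_t\equiv(1-\delta)\sum_{J\le s<t}\delta^s\big(p_I-\mathbf 1\{y_s=H\}\big).$$

The opening ends at the first $t\ge J$ with $1-\delta^t\ge\lambda\tau_I$ or $|X_t|>\xi/\sqrt a$. It is finite because $\lambda<1$. It is acceptable because $H$ always has conditional probability at least $\gamma^*$.

The martingale $X$ has variance at most $\xi^2/4$. By Kolmogorov's inequality, the second stopping condition is met with probability at most $a$.

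Let $\omega\equiv\min\{1,A/(\lambda\tau_I)\}$, with $\omega\equiv1$ if $\tau_I=0$. At every leaf, $Z$ is within $J\xi^2$ of $(g-p_I)A+X_\nu$. Hence

$$|A-\lambda\omega\tau_I|\le\kappa\xi,\qquad|Z-\lambda\omega z_I|\le\kappa\xi,\qquad\mathbb P(\omega<1)\le a.\tag{A.3}$$

**Step 4: The schedule.** Consider a point $z$ farther than $\kappa\xi$ from every $\lambda z_i$. By (A.3):

- if $\lambda z_{i-1}<z<\lambda z_i$, then $|G(z)-q_i|\le2a$;
- if $z<\lambda z_0$, then $G(z)\le a$;
- if $z>\lambda z_n$, then $G(z)\ge1-a$.

In these three cases, (A.1) and the choice of grid put $Q(G(z))$ within $\eta$ of $\theta^i$, $\theta^1$ and $\theta^n$, respectively. So the slopes of $\psi(z)$ and $\lambda\hat\psi(z/\lambda)$ differ by $O(\eta)$ outside a set of length at most $2(n+1)\kappa\xi$. On that set they differ by at most $\bar k$. Choosing $\psi(0)=\lambda\hat\psi(0)+(1-\lambda)/2$ gives

$$\psi(z)=\lambda\hat\psi(z/\lambda)+\frac{1-\lambda}{2}+O(\zeta)\quad\text{for }|z|\le1.\tag{A.4}$$

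Combining (A.2)–(A.4), at every leaf

$$A+\frac{1-\lambda}{2}-O(\zeta)\ \le\ \psi(Z)\ \le\ 1-\frac{1-\lambda}{2}+O(\zeta).$$

Here $A+\delta^\nu=1$, and the implicit constants do not depend on $\lambda$. So (4.4) holds with $\lambda=1-C'\zeta$ for a large enough constant $C'$, provided that $\zeta\le1/(2C')$.

The maximum of $(1-g\theta^i)\lambda\hat\psi(z/\lambda)+\theta^iz$ is $\lambda v(\theta^i)$, attained at $z=\lambda z_i$. By Proposition 4.1 and (A.4), type $\theta^i$'s equilibrium payoff is $v(\theta^i)+O(\zeta)$. Both payoff functions are 1-Lipschitz, so they are within $O(\zeta)$ of each other on all of $\Theta$. ∎

## Appendix B. Proof of Theorem 1: Bounding the Payoffs

Fix a BNE with payoff $v$. Probabilities refer to the joint law of the type and the outcomes. Let $W(h)$ be the buyer's continuation payoff at a history $h$ of positive probability, and let $W_t$ be its value at date $t$. Since he can always refuse to trust,

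$$0\le W_t\le1,\qquad W_t=\mathbb E_t\big[(1-\beta)u(y_t)+\beta W_{t+1}\big],\tag{B.1}$$

where $\mathbb E_t$ conditions on the public history.

### B.1 The Lowest-Cost Type

The first lemma shows that the lowest-cost type cannot raise her highest payoff through private information, however patient the buyer is.

**Lemma B.1.** *There is an acceptable sequence $x$ with $v(\underline\theta)\le1-\underline\theta(1-\delta)\sum_t\delta^tx_t$. Conversely, if $\delta\ge\overline\theta$, every acceptable sequence is the path of a pooling perfect equilibrium.*

*Proof.* Let $\Gamma(\theta,h)$ be the minimum of $e+(1-\tau)/\theta$ over the continuation bundles available to the seller at $h$. Her best-reply payoff at $h$ is $1-\theta\,\Gamma(\theta,h)$. Define $\Gamma^T$ and $\Gamma^N$ in the same way, conditional on the buyer's current action. These functions are continuous and nonincreasing in $\theta$. Moreover, $\Gamma$ is the average, under the buyer's mixed action, of

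$$\Gamma^N(\theta,h)=\frac{1-\delta}{\theta}+\delta\,\Gamma(\theta,hN),\qquad\Gamma^T(\theta,h)=\min_{y\in\{H,L\}}\big\{(1-\delta)\mathbf 1\{y=H\}+\delta\,\Gamma(\theta,hy)\big\}.$$

For $h$ of positive probability, let $\theta_h$ be the minimum of the support of the posterior, and put $\Gamma(h)\equiv\Gamma(\theta_h,h)$. I claim that some successor $hy$ of positive probability satisfies

$$\Gamma(h)\ge(1-\delta)\mathbf 1\{y\ne L\}+\delta\,\Gamma(hy),\qquad W(h)\le(1-\beta)u(y)+\beta W(hy).\tag{B.2}$$

Choose an action $a_2$ that the buyer plays with positive probability and for which $\Gamma^{a_2}(\theta_h,h)\le\Gamma(h)$. Since he is optimizing, his payoff conditional on $a_2$ is $W(h)$.

If $a_2=N$, take $y=N$. The posterior does not change and $1/\theta_h\ge1$, so (B.2) holds.

If $a_2=T$, take an outcome $y$ of positive probability that satisfies the second inequality in (B.2). Action $y$ is optimal at $h$ for every type that reaches $hy$ with positive probability. By continuity it is optimal for $\theta_{hy}$. Since $\theta_{hy}\ge\theta_h$,

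$$\Gamma(h)\ge\Gamma^T(\theta_h,h)\ge\Gamma^T(\theta_{hy},h)=(1-\delta)\mathbf 1\{y=H\}+\delta\,\Gamma(hy).$$

This proves the claim.

Apply the claim repeatedly from the initial history, and set $x_t\equiv\mathbf 1\{y_t\ne L\}$ along the resulting path. Iterating the first inequality in (B.2) gives the bound on $v(\underline\theta)$. Iterating the second from any date, and using $W\ge0$ and $u(y_t)\le x_t-\gamma^*$, shows that $x$ is acceptable.

For the converse, punish deviations by permanent distrust. The buyer complies because $x$ is acceptable. A deviating seller gains at most $(1-\delta)\theta$ and loses at least $\delta(1-\theta)$, so she complies when $\delta\ge\theta$. ∎

**Lemma B.2.** *Every acceptable sequence satisfies $(1-\delta)\sum_t\delta^tx_t\ge\gamma(\beta)-3r$.*

*Proof.* If $\beta=0$, every $x_t$ equals one. Suppose $\beta>0$ and fix $p\in[0,\gamma(\beta))$. Put $X_n\equiv x_0+\dots+x_{n-1}$ and $d_n\equiv\lfloor np\rfloor-X_n$. The integers $d_n$ start at $d_0=0$ and move by at most one per step.

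Since $\Phi_\beta(p)<\gamma^*$ and $x$ is acceptable, $\sum_{n\ge1}\beta^{n-1}d_n<0$. So there is a first $m$ with $d_m<0$. It satisfies $d_m=-1$ and $X_m>mp$.

Let $d\equiv\max_{n<m}d_n$. Before $m$, the sequence is nonnegative and takes each of the values $1,\dots,d$. From $m$ on, $d_{m+j}\ge-(j+1)$. Hence

$$0>\sum_{n\ge1}\beta^{n-1}d_n\ge\beta^{m-1}\Big(\frac{d(d+1)}2-\frac1{(1-\beta)^2}\Big).$$

Thus $d<\sqrt2/(1-\beta)$, and $X_n\ge np-3/(1-\beta)$ for $n<m$.

The tail of $x$ from date $m$ is again acceptable, and $X_m>mp$. Repeating the argument gives $X_n\ge np-3/(1-\beta)$ for all $n$. Therefore

$$(1-\delta)\sum_t\delta^tx_t=(1-\delta)^2\sum_{n\ge1}\delta^{n-1}X_n\ge p-3r.$$

Let $p\uparrow\gamma(\beta)$. ∎

The two lemmas give

$$v(\underline\theta)\le1-\gamma(\beta)\underline\theta+3r.\tag{B.3}$$

### B.2 The Buyer's Surplus

**Lemma B.3.** *Suppose $\rho\le1/2$, and let $E\subset\Theta$ have positive probability. The average equilibrium bundle of the types in $E$ has surplus at least $-\rho\big(1+2\log(1/\pi(E))\big)$.*

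*Proof.* Let $S_t\equiv(1-\delta)\sum_{s<t}\delta^su(y_s)$. The surplus in question is $\mathbb E[S_\infty\mid\theta\in E]$. Put

$$\lambda\equiv\frac1{2\rho},\qquad\mu_t\equiv\lambda(1-\delta)\delta^t,\qquad a_t\equiv\frac{\mu_t}{1-\beta}=\lambda r\delta^t\le\frac12,$$

and $Y_t\equiv\exp(-\lambda S_t)(1-a_tW_t)$. Note that

$$\delta(1-\mu_t)\ge1-(1-\beta)(r+a_t)\ge\beta.$$

Using $\exp(-z)\le1-z+z^2$ for $|z|\le1$, together with $|u|\le1$ and $0\le W_{t+1}\le1$, we get

$$\begin{aligned}\exp(-\mu_tu(y_t))\,(1-\delta a_tW_{t+1})&\le1+\mu_t^2-\mu_tu(y_t)-\delta(1-\mu_t)a_tW_{t+1}\\&\le1+\mu_t^2-a_t\big[(1-\beta)u(y_t)+\beta W_{t+1}\big].\end{aligned}$$

By (B.1) and $1-a_tW_t\ge1/2$, this yields $\mathbb E_tY_{t+1}\le(1+2\mu_t^2)Y_t$.

Now $Y_0\le1$ and $\sum_t\mu_t^2\le\lambda^2\xi^2\le1/4$. Bounded convergence gives $\mathbb E\exp(-\lambda S_\infty)\le\exp(1/2)$. By Jensen's inequality,

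$$\pi(E)\exp\big(-\lambda\,\mathbb E[S_\infty\mid\theta\in E]\big)\le\exp(1/2).$$

Taking logarithms completes the proof. ∎

### B.3 Proof of Statement 1

Fix $\eta>0$, or $\eta=0$ if $\Theta$ is finite, and suppose $\rho\le1/2$. By compactness, the probabilities $\pi([\theta-\eta,\theta+\eta])$ are bounded away from zero over $\theta\in\Theta$.

For each $\theta\in\Theta$, let $(\tau_\theta,e_\theta)$ be the average equilibrium bundle of the types within $\eta$ of $\theta$. Types can imitate each other, so this bundle gives every type $\theta'$ at most $v(\theta')$. It gives type $\theta$ at least $v(\theta)-2\eta$.

Replace $e_\theta$ by $\max\{e_\theta,\gamma^*\tau_\theta\}$, and then multiply the bundle by

$$\frac{1-\gamma(\beta)\underline\theta}{1-\gamma(\beta)\underline\theta+3r}.$$

By (B.3), the new bundle belongs to $\mathcal M(\beta)$. Both changes weakly lower its value to every type. By Lemma B.3, they lower it by at most $C_\eta\rho$, where $C_\eta$ depends only on $\pi$ and $\eta$.

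The closure of the set of new bundles is a menu. Its payoff $v'\in V(\beta)$ satisfies $v-2\eta-C_\eta\rho\le v'\le v$. ∎

## Appendix C. Proofs of Theorems 2 and 3

Say that a bundle $(\tau,e)$ *supports* a payoff $v$ at $\theta'$ if $v(\theta)\ge\tau-\theta e$ on $\Theta$, with equality at $\theta'$. In Proposition 4.1, any maximizer $z$ for type $\theta'$ gives such a bundle, with

$$\tau=\psi(z),\qquad S=(g-\gamma^*)\psi(z)-z.\tag{C.1}$$

Suppose that a bundle with $S<0$ supports $v$ at $\theta'<\overline\theta$. By (2.1), $v(\theta)/(1-\gamma^*\theta)$ rises by at least $(k^*(\overline\theta)-k^*(\theta'))|S|$ between $\theta'$ and $\overline\theta$. For elements of $V(\beta)$ this ratio is nonincreasing. Hence

$$\operatorname{dist}(v,V(\beta))\ge\frac{1-\gamma^*}{2}\big(k^*(\overline\theta)-k^*(\theta')\big)|S|.\tag{C.2}$$

### C.1 Gains from Fluctuations

**Lemma C.1.** *Fix $q\in(0,1)$. There is $c_1>0$ such that, for all $\delta$ close to one and all $\beta$, some perfect equilibrium payoff is supported at $Q(q)$ by a bundle with $S\le-c_1\xi$.*

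*Proof.* Put $a\equiv q/3$ and $K\equiv3+2\bar k$. For $w>0$, let

$$\alpha_1\equiv a\sqrt{\gamma^*(1-\gamma^*)w/2},\qquad\alpha_2\equiv Kw/\sqrt a.$$

Fix $w$ so small that $(K+1)w<1/2$ and $(2\bar k+1)\alpha_2<\alpha_1/2$.

Define $S_t$ as in Lemma B.3. The opening has three stages. Whenever the buyer trusts, $H$ occurs independently with probability $\gamma^*$, so the opening is acceptable for every $\beta$.

1. Trust until $S_t\le-\alpha_1\xi$ or the accumulated discounted trust reaches $w$.
2. Play $N$ until $t_0$, the last date with $\delta^{t_0}\ge Kw$.
3. Trust until the accumulated discounted trust reaches $w$ or $|S_t-S_{t_0}|>\alpha_2\xi$.

Consider stage 1 without the barrier at $-\alpha_1\xi$. The process $S_t/\xi$ has independent centered increments bounded by $\xi$. Its total variance tends to

$$\sigma^2\equiv\gamma^*(1-\gamma^*)(2w-w^2)/2\ge(\alpha_1/a)^2.$$

By the invariance principle for independent, uniformly small increments, this process, indexed by its variance, converges in law to Brownian motion on $[0,\sigma^2]$. By the reflection principle, the probability of missing the barrier tends to $\mathbb P(|\mathcal N(0,\sigma^2)|<\alpha_1)$, which is less than $a$.

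In stage 3, the variance of $S_t-S_{t_0}$ is at most $\xi^2\delta^{2t_0}/4\le(Kw\xi)^2$. By Kolmogorov's inequality, its absolute value exceeds $\alpha_2\xi$ with probability at most $a$.

At every leaf, $Z=(g-\gamma^*)A-S_\nu$ and $A\le w+\xi^2$. Also $g-\gamma^*\ge-\xi^2$ by (4.2). So the largest leaf value $z^+$ satisfies

$$z^+\le(g-\gamma^*)w+(\alpha_1+\alpha_2)\xi+O(\xi^2).$$

With probability at least $1-2a>1-q$, stage 1 reaches its barrier and stage 3 stays within its bounds. Hence $z\equiv G^{-1}(q)$ satisfies

$$z\ge(g-\gamma^*)w+(\alpha_1-\alpha_2)\xi-O(\xi^2).$$

Set $\psi(z^+)\equiv w+2\xi^2/(1-\overline\theta)$. The first inequality in (4.4) holds because $\psi$ is decreasing. For the second, $|Z|\le A$ gives $\psi(Z)\le(1+2\bar k)w+O(\xi^2)$, whereas $\delta^\nu\ge(K-1)w-\xi^2=(2+2\bar k)w-\xi^2$. So Proposition 4.1 applies.

Finally, $|\psi(z)-w|\le2\bar k\alpha_2\xi+O(\xi^2)$. By (C.1),

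$$S\le\big((2\bar k+1)\alpha_2-\alpha_1\big)\xi+O(\xi^2)\le-\alpha_1\xi/2$$

for large $\delta$. All the estimates are uniform in $\beta$. ∎

### C.2 Gains from Credit

Call $q\in(0,1)$ *attainable* if it is the probability of an event determined by finitely many independent draws in which $H$ has probability $\gamma^*$. Attainable numbers are dense in $(0,1)$.

**Lemma C.2.** *Let $s\equiv\min\{1,r\}$, and take a sequence $(\delta,\beta)$ along which $\xi=o(s)$. Fix an attainable $q$ and numbers $\alpha_1,\alpha_2>0$ with*

$$\gamma^*\alpha_1<q(1-\gamma^*)\alpha_2(1-\alpha_1-\alpha_2),\qquad\alpha_1+(1+\bar k)\alpha_2<1.\tag{C.3}$$

*Eventually along the sequence, some perfect equilibrium payoff is supported at $Q(q)$ by a bundle with*

$$\tau\ge1-k^*(Q(q))(1-\gamma^*)\alpha_2s-o(s),\qquad S\le-\gamma^*\alpha_1(1-\alpha_1)s+o(s).$$

*Proof.* We have $1-\beta=\xi^2/r=o(s)$. By (4.2) and Proposition 3.1, $g=\gamma^*+o(s)$.

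Let $n\equiv\lfloor\alpha_1s/\xi^2\rfloor$ and $m\equiv\lfloor\alpha_2s/\xi^2\rfloor$, both of which tend to infinity. The opening starts with $n$ periods of $L$. Next come a fixed number $J$ of independent draws in which $H$ has probability $\gamma^*$. These determine an event of probability $q$, which I call *repayment*. On that event, $m$ periods of $H$ follow. Otherwise the opening ends at once.

Acceptability needs checking only at dates $t<n$. There the buyer's payoff from the rest of the opening is

$$-\gamma^*(1-\beta^{n-t})+q(1-\gamma^*)\beta^{n+J-t}(1-\beta^m)\ \ge\ (1-\beta)\big[-\gamma^*n+q(1-\gamma^*)m\beta^{n+J+m}\big].$$

Since $(1-\beta)(n+m)\le\alpha_1+\alpha_2$, we have $\beta^{n+J+m}\ge1-\alpha_1-\alpha_2-o(1)$. By (C.3), the bracket is eventually positive.

The values of $Z$ form two clusters, each of width $O(\xi^2)$. The upper cluster, without repayment, is located at

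$$g(1-\delta^n)\ge\gamma^*\alpha_1(1-\alpha_1)s-o(s).$$

The lower cluster lies below it by $\Delta\equiv(1-g)\delta^{n+J}(1-\delta^m)$. This distance has exact order $s$, and $\Delta\le(1-\gamma^*)\alpha_2s+o(s)$. Between the clusters, $G=q$.

Set $\psi=1$ at the smallest leaf value. At every leaf, $1-\bar k\alpha_2-o(1)\le\psi(Z)\le1=A+\delta^\nu$ and $A\le\alpha_1+\alpha_2+o(1)$. So (4.4) follows from (C.3).

The slope of $\psi$ between the clusters is $-k(Q(q))$. Hence the smallest value $z$ in the upper cluster is optimal for type $Q(q)$, and $\psi(z)=1-k(Q(q))\Delta+O(\xi^2)$. Now apply (C.1). ∎

### C.3 Proof of Theorem 2

For finite $\Theta$, Appendices A and B with $\eta=0$ give $D\le C\rho$ whenever $\rho$ is small. Since $D\le1$ always, the upper bound follows.

For the lower bound, fix an attainable $q$ with $Q(q)<\overline\theta$. One exists because $\Theta$ has at least two elements. Lemma C.1 and (C.2) give $D\ge c_2\xi$ for large $\delta$ and all $\beta$, with $c_2>0$.

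If the claimed bound failed, there would be a sequence with $\delta\to1$ and $D=o(\xi+s)$, where $s=\min\{1,r\}$. Since $D\ge c_2\xi$, this forces $\xi=o(s)$ and $D=o(s)$. Choose $\alpha_2$ small, and then $\alpha_1$ small enough for (C.3). Lemma C.2 and (C.2) show that $D/s$ is bounded away from zero, a contradiction. ∎

### C.4 Proof of Theorem 3

The case $r_\infty=0$ is Theorem 1, so let $r_\infty>0$. Then $\beta\to1$ and $v^*(\theta,\beta)\to1-\gamma^*\theta$. By Lemma B.1, pooling on $x^{\gamma(\beta)}$ is an equilibrium, and its payoff tends to $1-\gamma^*\theta$. It remains to decide when this value can be exceeded.

**Case 1: $r_\infty>1$.** Let $n$ be the largest integer with $\beta^n\ge\gamma^*$. The sequence with $n$ zeros followed by ones is acceptable. Pooling on it gives type $\theta$ the payoff

$$1-\theta\delta^n\to1-\theta(\gamma^*)^{r_\infty}>1-\gamma^*\theta.$$

**Case 2: (3.6) fails at some $\theta'$.** Choose an attainable $q$ with $k^*(\theta')/k^*(\theta)<q<F(\theta')$. Then $Q(q)\le\theta'$. Fix the ratio $\alpha_1/\alpha_2$ so that

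$$\frac{k^*(\theta')}{k^*(\theta)}<\frac{\gamma^*\alpha_1}{(1-\gamma^*)\alpha_2}<q.$$

If $\alpha_1$ and $\alpha_2$ are small enough, (C.3) holds and

$$c_3\equiv k^*(\theta)\gamma^*\alpha_1(1-\alpha_1)-k^*(\theta')(1-\gamma^*)\alpha_2>0.$$

Lemma C.2 and (2.1) give equilibria with $v(\theta)/(1-\gamma^*\theta)\ge1+c_3s-o(s)$. Here $s\to\min\{1,r_\infty\}>0$.

**Case 3: $r_\infty\le1$ and (3.6) holds.** Fix a BNE. Let $U(z)$ be the maximum of $\tau-zS$ over the bundles available to the seller. The function $U$ is convex, and $U(0)\le1$. By (2.1), $v(\theta)=(1-\gamma^*\theta)U(k^*(\theta))$.

Let $\chi$ be minus the left derivative of $U$, a nonincreasing function. If $S_{\theta'}$ is type $\theta'$'s equilibrium surplus, then $-S_{\theta'}$ is a subgradient of $U$ at $k^*(\theta')$. Hence $S_{\theta'}\le\chi(k^*(\theta'))$.

Condition (3.6) says that the law of $k^*(\theta')$ under $\pi$ first-order stochastically dominates the uniform law on $[0,k^*(\theta)]$. Therefore

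$$U(k^*(\theta))=U(0)-\int_0^{k^*(\theta)}\chi(z)\,dz\ \le\ 1-k^*(\theta)\int S_{\theta'}\,d\pi(\theta').$$

By (B.1) and summation by parts,

$$\int S_{\theta'}\,d\pi(\theta')=r\Big(W_0+(\delta-\beta)\sum_{t\ge1}\delta^{t-1}\mathbb EW_t\Big)\ge-\max\{r-1,0\}.$$

The right side tends to zero. So $v(\theta)\le1-\gamma^*\theta+o(1)$, uniformly over equilibria. ∎

## Appendix D. Proof of Proposition 3.1

The bounds on $\gamma(\beta)$ follow from $p-(1-\beta)\le\Phi_\beta(p)\le p$. Clearly $\gamma(0)=1$. For $\beta>0$, $\Phi_\beta$ is strictly increasing, and

$$\lim_{p\uparrow1}\Phi_\beta(p)=(1-\beta)^2\sum_{n\ge1}\beta^{n-1}(n-1)=\beta.$$

So $\gamma(\beta)<1$ if and only if $\beta>\gamma^*$.

For $\beta>0$, we have $\Phi_\beta(p)<\gamma^*$ if $p<\gamma(\beta)$ and $\Phi_\beta(p)>\gamma^*$ if $p>\gamma(\beta)$. For fixed $p$, these inequalities persist under small changes of $\beta$. Hence $\gamma$ is continuous.

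Let $\beta<\beta'$ and $p<1$. Substituting $(1-\beta)x^p_t=w^p_t-\beta w^p_{t+1}$ into the definition of $\Phi_{\beta'}(p)$ gives

$$\Phi_{\beta'}(p)-\Phi_\beta(p)=\frac{(1-\beta')(\beta'-\beta)}{1-\beta}\sum_{t\ge1}(\beta')^{t-1}(w^p_t-w^p_0)\ \ge\ (1-\beta')(\beta'-\beta)\Phi_\beta(p).\tag{D.1}$$

The inequality uses (3.3) and $w^p_1-w^p_0=(1-\beta)w^p_1$, which holds because $x^p_0=0$. In particular, $\gamma$ is nonincreasing.

Finally, fix $\bar\beta<1$ and an integer $n$. The fractions with denominator at most $n$ cut $[0,1]$ into at most $n^2$ intervals. Suppose that $\beta<\beta'\le\bar\beta$, and that $p=\gamma(\beta)$ and $p'=\gamma(\beta')$ are irrational and lie in the same interval.

The first $n$ terms of $x^p$ and $x^{p'}$ then agree, so $|\Phi_{\beta'}(p)-\Phi_{\beta'}(p')|\le\bar\beta^n$. The series (3.1) is continuous at irrational arguments, so $\Phi_\beta(p)=\Phi_{\beta'}(p')=\gamma^*$. By (D.1),

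$$\beta'-\beta\le\frac{\bar\beta^n}{(1-\bar\beta)\gamma^*}.$$

Thus, for every $n$, the set of $\beta\le\bar\beta$ with $\gamma(\beta)$ irrational is covered by $n^2$ sets of exponentially small diameter. It therefore has Hausdorff dimension zero, and so does the union of these sets along a sequence $\bar\beta\uparrow1$. The rational level sets of $\gamma$ are countably many intervals, and $\gamma$ is locally constant on them except at their endpoints. ∎

## References

Back, K. (1992). Insider trading in continuous time. *Review of Financial Studies* 5.

Cripps, M. and J. Thomas (2003). Some asymptotic results in discounted repeated games of one-sided incomplete information. *Mathematics of Operations Research* 28, 433–462.

Fudenberg, D., D. Kreps and E. Maskin (1990). Repeated games with long-run and short-run players. *Review of Economic Studies* 57.

Hajek, B. (1985). Extremal splittings of point processes. *Mathematics of Operations Research* 10.

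Hart, S. (1985). Nonzero-sum two-person repeated games with incomplete information. *Mathematics of Operations Research* 10.

Hörner, J. and S. Takahashi (2016). How fast do equilibrium payoff sets converge in repeated games? *Journal of Economic Theory* 165.

Janson, S. and A. Öberg (2017). A piecewise contractive dynamical system and election methods. arXiv:1709.06398.

Kyle, A. (1985). Continuous auctions and insider trading. *Econometrica* 53.

Laurent, M. and A. Nogueira (2018). Rotation number of contracted rotations. *Journal of Modern Dynamics* 12.

Lehrer, E. and A. Pauzner (1999). Repeated games with differential time preferences. *Econometrica* 67, 393–412.

Morse, M. and G. Hedlund (1940). Symbolic dynamics II: Sturmian trajectories. *American Journal of Mathematics* 62, 1–42.

Myerson, R. (1981). Optimal auction design. *Mathematics of Operations Research* 6.

Pei, H. (2021). Trust and betrayals: Reputational payoffs and behaviors without commitment. *Theoretical Economics* 16, 449–475. References in the text are to the version arXiv:2006.08071.

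Pęski, M. (2008). Repeated games with incomplete information on one side. *Theoretical Economics* 3.

Pęski, M. (2014). Repeated games with incomplete information and discounting. *Theoretical Economics* 9.

Shalev, J. (1994). Nonzero-sum two-person repeated games with incomplete information and known-own payoffs. *Games and Economic Behavior* 7.

Sorin, S. (1986). On repeated games with complete information. *Mathematics of Operations Research* 11, 147–160.

*Trust as hysteresis: Analytically tractable strategies for the iterated prisoner's dilemma* (2026). arXiv:2612.25207.
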